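# A Lévy–Khintchine formula for information loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Fritz and Leinster showed that Shannon entropy gives the only continuous, functorial, convex-linear notion of information loss. We solve their axioms for parametrized statistical models, without assuming continuity. Every solution is uniquely a sum of Shannon entropy, a Fisher information, and a mixture of Kullback–Leibler divergences. The last two terms correspond to the Gaussian and jump parts of the Lévy–Khintchine formula. For a one-point parameter space, this determines all nonnegative information functions and proves a 1981 conjecture of Lawrence. We also classify information costs with constant marginal cost over a continuum of states.

## 1. Results

### 1.1 The axioms

A *coefficient ring* on a set $\Theta$ is a ring $A$ of real functions on $\Theta$ that contains the rational constants, and contains $1/x$ whenever $x\in A$ is everywhere positive. Let $P$ be the set of everywhere positive elements of $A$.

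A *model* is a finite family $p=(p_i)$ in $P\cup\{0\}$ with $\sum_i p_i=1$. Thus $p(\theta)$ is a probability distribution for each $\theta\in\Theta$. A *morphism* $f\colon p\to q$ is a map of index sets with $q_j=\sum_{f(i)=j}p_i$.

For models $\lambda$ and $q^i$, the model $\bigoplus_i\lambda_iq^i$ has entries $\lambda_iq^i_j$. The model $p\otimes q$ has entries $p_iq_j$. Both operations extend to morphisms.

Fix $o\in\Theta$, the true parameter. An *information loss at $o$* assigns a number $F(f)\in[0,\infty)$ to each morphism, subject to:

* **(F1)** $F(f\circ g)=F(f)+F(g)$.
* **(F2)** $F(\lambda f\oplus(1-\lambda)g)=\lambda(o)F(f)+(1-\lambda(o))F(g)$ for every model $(\lambda,1-\lambda)$.

When $\Theta$ is a point and $A=\mathbb R$, these are the axioms of [BFL] with continuity removed.

Put $I(p)=F(p\to(1))$. By (F1), $F(f)=I(p)-I(q)$ for every $f\colon p\to q$, so it is enough to describe $I$.

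If $\mathbb R\subseteq A$, call $F$ *tame* if $I(t,1-t)$ is bounded as the constant $t$ ranges over some subset of $(0,1)$ of positive Lebesgue measure. Measurability in $t$ suffices. Tameness concerns only coins that do not depend on the parameter.

Shannon entropy, relative entropy and Fisher information are
$$H(r)=-\sum_i r_i\log r_i,\qquad \mathrm{KL}(r\|s)=\sum_i r_i\log\frac{r_i}{s_i},\qquad J_p=\sum_i\frac{dp_i\otimes dp_i}{p_i},$$
with zero entries omitted.

### 1.2 The theorems

Manifolds may have boundary. We regard them as properly embedded in a Euclidean space.

**Theorem A (smooth models).** *Let $M$ be a smooth manifold and $A=C^\infty(M)$. The tame information losses at $o\in M$ are exactly those given by*
$$I(p)=c\,H(p(o))+\tfrac12\langle g,J_p(o)\rangle+\int_{M\setminus\{o\}}\mathrm{KL}\big(p(o)\,\|\,p(\eta)\big)\,\nu(d\eta).\tag{1}$$
*Here $c\ge0$, the tensor $g\in\mathrm{Sym}^2T_oM$ is positive semidefinite, and $\nu$ is a positive measure that vanishes outside a compact subset of $M$ and satisfies $\int|\eta-o|^2\,d\nu<\infty$. The triple $(c,g,\nu)$ is unique.*

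In particular, if $I$ vanishes on constant models and depends only on the germ of $p$ at $o$, then $I=\frac12\langle g,J_p(o)\rangle$. This characterizes Fisher information without assuming that $I$ is continuous, quadratic, or a function of finitely many derivatives.

The pair $(g,\nu)$ consists of the diffusion and jump coefficients at $o$ of a Lévy-type operator $L$, as in [Co]. Formula (1) then reads $I(p)=cH(p(o))-\sum_ip_i(o)\,(L\log p_i)(o)$. The drift of $L$ cancels because $\sum_i p_i=1$.

We deduce Theorem A from a classification with no regularity hypothesis. A *derivation at $o$* is an additive map $D$ from $A$ to a real Hilbert space such that $D(xy)=x(o)Dy+y(o)Dx$. It need not be $\mathbb R$-linear. Radon measures are positive, finite on compact sets, and inner regular.

**Theorem B (general classification).** *Let $\Theta$ be compact Hausdorff, and let $A\subseteq C(\Theta)$ be a coefficient ring that separates points. The information losses at $o$ are exactly those given by*
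$$I(p)=c\,H(p(o))+\sum_i\frac{\|Dp_i\|^2}{2p_i(o)}+\int_{\Theta\setminus\{o\}}\mathrm{KL}\big(p(o)\,\|\,p(\eta)\big)\,\nu(d\eta).\tag{2}$$
*Here $c\ge0$, $D$ is a derivation at $o$, and $\nu$ is a Radon measure on $\Theta\setminus\{o\}$ with $\int(x-x(o))^2d\nu<\infty$ for all $x\in A$. The constant $c$, the form $\langle Dx,Dy\rangle$ and the measure $\nu$ are unique.*

This is new even when $\Theta$ is a point. An *information function* [AD] is a function $f\colon[0,1]\to\mathbb R$ with $f(0)=f(1)$ and $f(\frac12)=1$ that satisfies
$$f(x)+(1-x)f\Big(\frac y{1-x}\Big)=f(y)+(1-y)f\Big(\frac x{1-y}\Big)\qquad(x,y\in[0,1),\ x+y\le1).$$
The standard example is $S(x)=H(x,1-x)/\log2$.

**Corollary C (Lawrence's conjecture).** *The nonnegative information functions are exactly the functions with $f(0)=f(1)=0$ and*
$$f(x)=S(x)+\frac{\|Dx\|^2}{2x(1-x)}\qquad(0<x<1),$$
*where $D$ is a derivation from $\mathbb R$ to a Hilbert space. Each agrees with $S$ at all algebraic points. The sets $\{f=S\}$ are exactly the sets $[0,1]\cap K$, where $K$ is a subfield that is algebraically closed in $\mathbb R$.*

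So the solutions excluded by the continuity axiom of [BFL] are Fisher informations, taken along derivations of the field $\mathbb R$.

The next theorem removes both the base point and the parameter-dependent coins from the axioms.

**Theorem D (no base point).** *Let $M$ be a compact manifold and $A=C^\infty(M)$. Let $F\ge0$ be tame and satisfy (F1), (F2) for constant $\lambda$ only, and $F(f\otimes g)=F(f)+F(g)$. Then*
$$I(p)=\int_M H(p(\theta))\,\kappa(d\theta)+\frac12\int_M\langle G(d\theta),J_p(\theta)\rangle+\iint_{\theta\ne\eta}\mathrm{KL}\big(p(\theta)\|p(\eta)\big)\,\nu(d\theta,d\eta).\tag{3}$$
*Here $\kappa$ is a finite positive measure, $G$ is a finite positive semidefinite $\mathrm{Sym}^2TM$-valued measure, and $\nu$ is a positive measure with $\iint|\theta-\eta|^2d\nu<\infty$. The triple is unique, and every such triple occurs.*

For $t\in[0,1]$, the *dilution* $t\cdot p$ is the model $tp\oplus(1-t)(1)$.

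**Corollary E (the cost of information).** *Let $C$ be a real function of smooth models on a compact manifold. Then $C$ has the form (3) with $\kappa=0$ if and only if:*

1. *$C(Wp)\le C(p)$ for every constant stochastic matrix $W$;*
2. *$C(p\otimes q)=C(p)+C(q)$;*
3. *$C(t\cdot p)=t\,C(p)$.*

As in [BFL], all sample spaces are finite. We do not treat supports that vary with the parameter.

### 1.3 Previous results

**One distribution.** Faddeev's theorem and [BFL] assume continuity. Diderrich weakened this to boundedness on a set of positive measure; see [GM2]. Aczél and Daróczy [AD] conjectured that nonnegativity alone forces $f=S$. Daróczy and Kátai [DK] had proved equality at rational points. Daróczy and Maksa [DM] proved $f\ge S$ and refuted the conjecture with the examples $S(x)+d(x)^2/(x(1-x))$, for a real derivation $d$.

Lawrence [La] then conjectured equality at all algebraic points. This was known in degree at most three [GM1], and it is Open Problem 1 of the survey [GM2].

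**Finitely many distributions.** Relative entropy has functorial and chain-rule characterizations [BF, Le]; see [ESS] for the older functional-equation theory. Pomatto, Strack and Tamuz [PST] characterized sums of relative entropies on a finite state space. They assume additivity, dilution linearity, Blackwell invariance and continuity, and they allow infinite sample spaces.

The strongest results classify all additive functionals that are monotone under data processing, for two distributions [MPST] and for finitely many [FFHT, Ha, Ba]. In particular, [FFHT] identifies the monotone derivations of the semiring of experiments as sums of relative entropies. We therefore claim no novelty for tame losses on finite parameter sets. No Fisher term occurs in that case.

**Fisher information.** Chentsov's theorem [Ch] characterizes Fisher information among Riemannian metrics. Hébert and Woodford [HW] use it as an information cost.

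To our knowledge, the classifications for infinite parameter spaces and for non-tame losses are both new. So is the derivation of all three classical quantities as the complete solution of one system of axioms.

## 2. Splitting off Shannon entropy

In this section $A$ is any coefficient ring. An *information measure* is a function $I\ge0$ on models that is unchanged by relabelling and by deleting zero entries, and that satisfies the chain rule
$$I\Big(\bigoplus_i\lambda_iq^i\Big)=I(\lambda)+\sum_i\lambda_i(o)I(q^i).\tag{4}$$

**Lemma 1.** *Information losses correspond bijectively to information measures.*

*Proof.* Let $F$ be a loss. Since $F\ge0$, two models with morphisms in both directions have the same value of $I$. This gives both invariances. By induction, (F2) extends to finitely many summands. Applying it to $\bigoplus_i\lambda_i(q^i\to(1))$ gives (4), as in [BFL].

Conversely, let $I$ be an information measure and $f\colon p\to q$ a morphism. After deleting zeros, $p$ is a relabelling of $\bigoplus_jq_jp^j$, where $p^j$ is the conditional model on the fibre over $j$. Hence $I(p)-I(q)=\sum_jq_j(o)I(p^j)$. This is nonnegative and satisfies (F1) and (F2). ∎

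We may therefore assume that models have entries in $P$. The next lemma uses the cocycle method of [JKT].

**Lemma 2.** *For each information measure there is a function $a\colon P\to\mathbb R$ such that, for $x_j\in P$ and $z=\sum_jx_j$,*
$$\sum_ja(x_j)-a(z)=z(o)\,I(x_1/z,\dots,x_n/z).\tag{5}$$

*Proof.* Put $h(x,y)=(x+y)(o)\,I\big(\frac x{x+y},\frac y{x+y}\big)\ge0$. Then $h$ is symmetric, and
$$h(zx,zy)=z(o)h(x,y),\qquad h(x,y)+h(x+y,z)\ \text{ is symmetric in }x,y,z.\tag{6}$$
Indeed, by (4) the last expression is $w(o)I(x/w,y/w,z/w)$, where $w=x+y+z$.

It follows that $(x,s)+(y,t)=(x+y,\,s+t+h(x,y))$ makes $P\times\mathbb R$ a cancellative commutative semigroup. The map $t\mapsto(x,t)-(x,0)$ does not depend on $x$, and it embeds $\mathbb R$ in the group of differences. Since $\mathbb R$ is divisible, this embedding has a homomorphic retraction $r$.

Put $a(x)=r(x,0)$. Then $a(x)+a(y)-a(x+y)=h(x,y)$, and (5) follows by induction using (4). ∎

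Let $u_n$ be the uniform model on $n$ points. For $A=\mathbb R$, the next lemma is due to [DK, DM].

**Lemma 3.** *There is $c\ge0$ such that $I'(p)=I(p)-cH(p(o))$ is an information measure that vanishes on every $u_n$.*

*Proof.* Put $\phi(n)=I(u_n)\ge0$. By (4), $\phi(mn)=\phi(m)+\phi(n)$. By (5), $n\phi(n)=na(1)-a(n)$, which is superadditive because $h\ge0$. So for integers $N\ge N'\ge1$,
$$N\phi(N)\ge\lfloor N/N'\rfloor N'\phi(N')\ge(N-N')\phi(N').$$
Let $m,n\ge2$ and $0<s<\log n/\log m$. Take $N=n^k$ and $N'=m^{\lfloor sk\rfloor}$, and let $k\to\infty$. This gives $\phi(n)\ge s\phi(m)$. By symmetry, $\phi(n)/\log n$ is a constant $c$.

The function $I'$ satisfies (4) and vanishes on uniform models. It remains to prove $I'\ge0$. Let $p$ have $k$ entries, and group the outcomes of $p^{\otimes n}$ by their empirical distribution. The resulting model $w$ has at most $(n+1)^k$ entries, and all the conditional models are uniform. Therefore
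$$nI'(p)=I'(p^{\otimes n})=I'(w)\ge-ck\log(n+1).$$
Divide by $n$ and let $n\to\infty$. ∎

## 3. Proof of Theorem B

### 3.1 Sufficiency and uniqueness

Given $D$ and $\nu$, define
$$a_1(x)=\frac{\|Dx\|^2}{2x(o)}+\int\Big[x-x(o)-x(o)\log\frac{x}{x(o)}\Big]d\nu\qquad(x\in P),\tag{7}$$
$$\beta_1(x,y)=\langle Dx,Dy\rangle+\int(x-x(o))(y-y(o))\,d\nu\qquad(x,y\in A).\tag{8}$$
The integrand in (7) is nonnegative and bounded by a multiple of $(x-x(o))^2$. Expanding gives
$$a_1(xy)=x(o)a_1(y)+y(o)a_1(x)+\beta_1(x,y).\tag{9}$$
The last two terms of (2) add up to $\sum_ia_1(p_i)$. This sum satisfies (4), by (9) and $\beta_1(x,1)=0$. So (2) defines an information measure.

For uniqueness, first note that $c=I(u_2)/\log2$. Let $p^t=(\frac{1+tx}2,\frac{1-tx}2)$ for small rational $t$. Dominated convergence gives
$$\beta_1(x,x)=\lim_{t\to0}2t^{-2}\big[I(p^t)-cH(p^t(o))\big].\tag{10}$$
So $I$ determines $\beta_1$. By the Leibniz rule for $D$,
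$$\beta_1(xy,x)-x(o)\beta_1(y,x)-y(o)\beta_1(x,x)=\int(y-y(o))\,(x-x(o))^2\,d\nu.\tag{11}$$

The ring $A$ is dense in $C(\Theta)$ by Stone–Weierstrass. Hence (11) determines the signed measure $m-m(\Theta)\delta_o$, where $m=(x-x(o))^2\nu$. Its positive part is $m$. The open sets $\{x\ne x(o)\}$ cover $\Theta\setminus\{o\}$, so $\nu$ is determined. Then (8) determines $\langle Dx,Dy\rangle$.

### 3.2 Necessity

By Lemma 3 we may assume that $I(u_n)=0$ for all $n$. Then (5) shows that $a$ is subadditive and homogeneous under positive rationals. We will extract a positive bilinear form from $a$, show that it has the shape (8), and recover $a$ from it.

**Step 1. Extension of scalars.** Let $B=A\otimes_{\mathbb Q}\mathbb R$. Real scalars in $B$ always refer to the second factor. Each $b\in B$ defines a function $\hat b\in C(\Theta)$, although $b\mapsto\hat b$ need not be injective. Put
$$\varepsilon(b)=\hat b(o),\qquad\mathfrak m=\ker\varepsilon,\qquad B_+=\{b:\hat b>0\}.$$

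Let $V\subseteq A$ be a finite-dimensional rational subspace containing $1$. By compactness of $\Theta$, the convex cone $B_+\cap(V\otimes\mathbb R)$ is open in $V\otimes\mathbb R$. Its rational points form $P\cap V$, and on them $a$ is convex for rational weights.

Each point of the cone is interior to a simplex with vertices in $P\cap V$, and $a$ is bounded above on the rational points of that simplex. Reflection about a rational point gives a local lower bound. The usual three-point estimate for convex functions then shows that $a$ is locally Lipschitz on rational points. So $a$ extends uniquely to a continuous function on the cone.

These extensions agree as $V$ varies. They give a convex, positively homogeneous function $a\colon B_+\to\mathbb R$ that is continuous on finite-dimensional subspaces.

The point $1$ is algebraically interior to $B_+$. By Hahn–Banach there is a linear functional $\ell\le a$ with $\ell(1)=a(1)$. Subtracting $\ell$ preserves (5), so we may assume
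$$a\ge0,\qquad a(1)=0.$$

**Step 2. A bilinear form.** For $x,y\in P$, define $\beta$ by
$$a(xy)=\varepsilon(x)a(y)+\varepsilon(y)a(x)+\beta(x,y).\tag{12}$$
(For $A=\mathbb R$, compare Maksa's use of biadditive functions in [Ma].) By (6),
$$\beta(x,y)+\beta(x,y')-\beta(x,y+y')=h(xy,xy')-\varepsilon(x)h(y,y')=0.$$
Thus $\beta$ extends to a symmetric biadditive form on $A=P-P$, and then to an $\mathbb R$-bilinear form on $B$. By continuity, (12) holds on $B_+$. Also $\beta(1,\cdot)=0$.

Expanding $a(xyz)$ in two ways gives
$$\beta(xy,z)+\varepsilon(z)\beta(x,y)=\beta(x,yz)+\varepsilon(x)\beta(y,z).$$
This identity is trilinear, so it holds on $B$. In particular,
$$\beta(uv,w)=\beta(u,vw)\qquad(u,v,w\in\mathfrak m).\tag{13}$$

**Step 3. Positivity and a doubling inequality.** For $u\in\mathfrak m$ with $\|\hat u\|_\infty<1$, put $E(u)=a(1+u)+a(1-u)$. Use (12) on the product $(1+u)(1-u)$. Use convexity and (12) on $1+u^2=\frac12(1+u)^2+\frac12(1-u)^2$. The results are
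$$a(1-u^2)=E(u)-\beta(u,u),\qquad a(1+u^2)\le E(u)+\beta(u,u).\tag{14}$$
Consequently,
$$\beta(u,u)\le E(u),\qquad E(u^2)\le2E(u).\tag{15}$$

Now let $u\in\mathfrak m$ be arbitrary and let $t\to0$. Convexity and $a(1)=0$ give $a(1-t^2u^2)=O(t^2)$. So (14) gives
$$0\le a(1+tu)\le E(tu)=O(t^2).\tag{16}$$
Applying (16) to $-u^2$ improves the first estimate to $a(1-t^2u^2)=O(t^4)$. By (14) again,
$$\beta(u,u)=\lim_{t\to0}E(tu)/t^2\ge0.$$

Let $\mathcal K$ be the Hilbert space obtained from $\mathfrak m$ with the seminorm $|v|=\beta(v,v)^{1/2}$. We use the same letter for an element of $\mathfrak m$ and its image in $\mathcal K$.

**Step 4. Multiplication is bounded.** We claim that
$$|uv|\le\|\hat u\|_\infty|v|\qquad(u,v\in\mathfrak m).\tag{17}$$
By scaling, it suffices to prove $|uv|\le|v|$ when $\|\hat u\|_\infty<1$. For $k\ge1$ put $s_k=|u^{2^{k-1}}v|^2$. By (13),
$$s_k=\beta(u^{2^k}v,v)=\beta(u^{2^k},v^2).$$
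By (15), $|u^{2^k}|^2\le E(u^{2^k})\le2^kE(u)$. Cauchy–Schwarz, applied to the two expressions for $s_k$, gives
$$s_k^2\le s_{k+1}|v|^2,\qquad s_k\le\big(2^kE(u)\big)^{1/2}|v^2|.$$
If $|v|=0$, then $s_1=0$. Otherwise normalize $|v|=1$. Then $s_1^{2^{k-1}}\le s_k=O(2^{k/2})$, which forces $s_1\le1$. This proves (17).

So multiplication by $u$ is a bounded operator on $\mathcal K$ that depends only on $\hat u$. It is self-adjoint by (13). The functions $\hat u$ are dense in $C_0(\Theta\setminus\{o\})$. We therefore obtain a contractive algebra homomorphism $f\mapsto T_f$ from the real algebra $C_0(\Theta\setminus\{o\})$ to self-adjoint operators, with $T_{\hat u}v=uv$. If $f\ge0$, then $T_f=T_{\sqrt f}^2\ge0$.

**Step 5. The measure and the derivation.** Given $f\in C_c(\Theta\setminus\{o\})$, choose $v\in\mathfrak m$ with $\hat v$ nowhere zero on $\operatorname{supp}f$. A finite sum of squares will do. For every $u\in\mathfrak m$,
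$$\langle T_{f\hat u^2/\hat v^2}v,v\rangle=\langle T_{f/\hat v^2}uv,uv\rangle=\langle T_fu,u\rangle.\tag{18}$$
If $\hat u$ is also nowhere zero on $\operatorname{supp}f$, we may replace $f$ by $f/\hat u^2$ in (18). This shows that $\langle T_{f/\hat v^2}v,v\rangle$ is independent of $v$. It is a positive linear functional of $f$, so it equals $\int f\,d\nu$ for a Radon measure $\nu$. Now (18) says
$$\int f\hat u^2\,d\nu=\langle T_fu,u\rangle.$$

Let $\Pi$ be the orthogonal projection onto the closed span of the ranges of the $T_f$. Along the increasing net of $f\in C_c$ with $0\le f\le1$, the operators $T_f$ converge strongly to $\Pi$. Hence $\int\hat u^2d\nu=\|\Pi u\|^2<\infty$.

For $x\in B$, define $Dx=(1-\Pi)(x-\varepsilon(x))$. The operator $1-\Pi$ kills each product $uv=T_{\hat u}v$ with $u,v\in\mathfrak m$, so $D$ is a derivation at $o$. The orthogonal decomposition of $\mathcal K$ gives $\beta=\beta_1$, with $\beta_1$ as in (8).

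**Step 6. Recovering $a$.** Formula (7), with $\hat x$ in the integrand, defines a convex homogeneous function $a_1$ on $B_+$. It satisfies (9), and $a_1(1+tu)=O(t^2)$ for $u\in\mathfrak m$.

Put $\delta=(a-a_1)/\varepsilon$. By (9) and (12),
$$\delta(xy)=\delta(x)+\delta(y).$$
The function $\delta$ is invariant under positive real scaling. Together with (16), this gives $\delta(1+sv)=O(s^2)$ for every $v\in B$.

Fix $x\in P$. Put $x_t=1+t(x-1)$ and $k(t)=\delta(x_t)$, for $t$ in a small open interval containing $[0,1]$. If $t$ is rational, then $x_t\in P$ is invertible, and
$$k(t+s)-k(t)=\delta\Big(1+s\,\frac{x-1}{x_t}\Big)=O(s^2).$$
Thus $k'(t)=0$ at rational $t$.

The function $k$ is a difference of convex functions divided by a positive affine function. It is therefore locally Lipschitz, and its right derivative is right-continuous. That derivative vanishes on a dense set, so it vanishes everywhere. Hence $\delta(x)=k(1)=k(0)=0$.

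So $a=a_1$ on $P$. By (5), $I(p)=\sum_ia_1(p_i)$, which is (2). ∎

## 4. Proof of Corollary C

Every information function has the form $f(x)=\varphi(x)+\varphi(1-x)$, where $\varphi\colon[0,\infty)\to\mathbb R$ satisfies $\varphi(xy)=x\varphi(y)+y\varphi(x)$. See [AD] or [GM2, §2.1]. Then $I(p)=\sum_i\varphi(p_i)$ satisfies (4). If $f\ge0$, induction on the number of entries gives $I\ge0$.

Apply Theorem B with $\Theta$ a point and $A=\mathbb R$. We have $D(1-x)=-Dx$, and $f(\frac12)=1$ gives $c=1/\log2$. This yields the stated formula. Conversely, that formula defines an information function, by (4) applied to three outcomes.

Let $K=\ker D$. This is a subfield, and $\{f=S\}=[0,1]\cap K$. If a real number $x$ is algebraic over $K$ with minimal polynomial $Q$, then $0=D(Q(x))=Q'(x)Dx$, so $x\in K$. In particular, $K$ contains all real algebraic numbers.

Conversely, let $K$ be algebraically closed in $\mathbb R$. Each $x\notin K$ belongs to a transcendence basis over $K$, so some $K$-linear derivation of $\mathbb R$ sends it to $1$. Hence the universal derivation $\mathbb R\to\Omega_{\mathbb R/K}$ has kernel $K$. Give the real vector space $\Omega_{\mathbb R/K}$ any inner product and complete it. ∎

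## 5. Proof of Theorem A

**Lemma 4.** *Let $N$ be a seminorm on the $\mathbb Q$-vector space $\mathbb R$ with $N(1)=0$. If $N$ is bounded on a set of positive measure, then $N=0$.*

*Proof.* By Steinhaus's theorem, $N$ is bounded near $0$. It is invariant under rational translations, so it is bounded everywhere. Now use $N(nt)=nN(t)$. ∎

The computation in §3.1 shows that (1) is a tame information measure. For the converse, Lemma 3 lets us assume $c=0$. Then (4) shows that $I$ vanishes on all constant rational models.

**Bounded coefficients.** Let $A_b$ be the ring of bounded smooth functions, regarded as functions on the Stone–Čech compactification $\overline M$. It is a coefficient ring that separates points. Theorem B gives $D$ and $\nu$ such that (2) holds for all models whose entries are bounded away from $0$. This also gives the uniqueness in Theorem A.

For constants $t$ we have $I(t,1-t)=\|Dt\|^2/(2t(1-t))$. By Lemma 4, $D$ kills $\mathbb R$, so it is $\mathbb R$-linear. Hadamard's lemma then gives $Dx=\sum_j\partial_jx(o)\,e_j$ in a chart at $o$, for some vectors $e_j$. Put $g^{jk}=\langle e_j,e_k\rangle$. If $M$ is compact, the proof is complete.

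**Compact support.** For an arbitrary smooth model $p$, extend its entries continuously to $\overline M$. Let $\tilde I(p)\in[0,\infty]$ be the right side of (1), with the integral taken over $\overline M\setminus\{o\}$.

Suppose $p$ has $n$ entries and $t\in(0,1)$ is rational. There is a morphism from $(1-t)p\oplus tu_n$ to the model with entries $p^t_i=(1-t)p_i+t/n$. Hence $\tilde I(p^t)=I(p^t)\le(1-t)I(p)$. Fatou's lemma gives
$$\tilde I(p)\le I(p)<\infty.$$

Take $p=(\frac12e^{-f},1-\frac12e^{-f})$ with $f\ge0$ smooth. Then $\mathrm{KL}(p(o)\|p(\eta))\ge p_1(o)f(\eta)-\log2$. Outside a neighbourhood of $o$ the measure $\nu$ is finite, so $f$ is $\nu$-integrable there.

Fix a proper smooth $f\ge0$; its extension equals $\infty$ on $\overline M\setminus M$. The preceding argument applies to $\chi\circ f$ for every smooth increasing $\chi\ge0$. So $f$ is $\nu$-essentially bounded, and $\nu$ is carried by a compact subset of $M$. The integrability condition of Theorem B now gives $\int|\eta-o|^2d\nu<\infty$.

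**No remainder.** The difference $I-\tilde I$ is an information measure. Let $h\ge0$ be its cocycle from Lemma 2. Write $x\asymp y$ if $x/y$ and $y/x$ are both bounded. We know that $h(x,y)=0$ when $x\asymp y$, and we must show that $h=0$.

Suppose $y/z$ is bounded and $z\asymp z'$. Then (6) gives $h(z,y)=h(z+z',y)=h(z',y)$. For bounded $x\in P$, put $r(x)=h(1,x)/x(o)\ge0$. If $u\asymp1$, then
$$h(1,ux)=u(o)h(1/u,x)=u(o)h(1,x),$$
so $r(ux)=r(x)$. For bounded $x,y\in P$, the identity
$$h(1,x)+h(1+x,xy)=h(x,xy)+h(1,x+xy)$$
therefore reduces to $r(xy)=r(x)+r(y)$.

Let $w=\exp(-(\log x)^2)$. Then $w/x^n$ is bounded for every $n\ge0$, so $n\,r(x)\le r(w)$. Thus $r=0$. By homogeneity, $h(z,y)=0$ whenever $y/z$ is bounded.

Finally, for arbitrary $x,y\in P$ and $z=x+y$, (6) gives
$$h(x,y)+h(z,z)=h(z,y)+h(z+y,x)=0.$$
So $h=0$, and $I=\tilde I$. ∎

## 6. Proof of Theorem D

Formula (3) is an integral of information measures based at the points of $M$. It is finite because $\mathrm{KL}(p(\theta)\|p(\eta))=O(|\theta-\eta|^2)$. It is tame, and it satisfies the other axioms by (4).

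Conversely, assume the axioms. As in Lemma 1, $I$ is unchanged by relabelling and by deleting zeros. Moreover,
$$I(p\otimes q)=I(p)+I(q),\qquad I(\tfrac12p\oplus\tfrac12q)=I(u_2)+\tfrac12I(p)+\tfrac12I(q).\tag{19}$$

**Step 1. A measure-valued chain rule.** For $z\in A$ with $0<z<1$, put
$$\Delta(z;q)=I(zq,1-z)-I(z,1-z)\ge0.$$
Let $r$ be any family in $P$ with sum $1-z$. The models $\frac12(zq,r)\oplus\frac12(z,1-z)$ and $\frac12(z,r)\oplus\frac12(zq,1-z)$ have the same entries. So (19) gives
$$I(zq,r)-I(z,r)=\Delta(z;q).\tag{20}$$

Let $\lambda$ be a model with at least two entries. Splitting its entries one at a time gives
$$\sum_i\Delta(\lambda_i;q)=I(\lambda\otimes q)-I(\lambda)=I(q).$$
Comparing $\lambda=(z,z',1-z-z')$ with $\lambda=(z+z',1-z-z')$ shows that $\Delta(\cdot\,;q)$ is additive.

It therefore extends to a $\mathbb Q$-linear functional on $A$ that is nonnegative on $P$. Such a functional is continuous in the supremum norm. Thus $\Delta(z;q)=\int z\,d\mu_q$ for a positive measure $\mu_q$ of total mass $I(q)$.

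By (20), $\Delta(z;\bigoplus_i\lambda_iq^i)=\Delta(z;\lambda)+\sum_i\Delta(z\lambda_i;q^i)$. That is,
$$\mu_{\bigoplus_i\lambda_iq^i}=\mu_\lambda+\sum_i\lambda_i\,\mu_{q^i}.\tag{21}$$

**Step 2. Disintegration.** Let $A_0\subset A$ be a countable coefficient ring containing the Euclidean coordinate functions. Up to relabelling it has countably many models, so one finite measure $\rho$ dominates all their measures $\mu_q$.

By (21), for $\rho$-almost every $\theta$ the densities $I_\theta(q)=\frac{d\mu_q}{d\rho}(\theta)$ form an information measure at $\theta$ over $A_0$. Theorem B gives $c_\theta$, $D_\theta$, $\nu_\theta$, and the associated form $\beta_\theta$ of (8).

These data are measurable in $\theta$. For $c_\theta$ this is clear, and for $\beta_\theta$ it follows from (10). Put $m_\theta=|\eta-\theta|^2\nu_\theta(d\eta)$. Summing (11) over the coordinate functions shows that $m_\theta-m_\theta(M)\delta_\theta$ is weakly measurable. So is its positive part $m_\theta$, because $C(M)$ is separable. Then (8) gives the measurability of $\langle D_\theta x,D_\theta y\rangle$.

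For $0<x<1$, formula (2) and Pinsker's inequality give $2\beta_\theta(x,x)\le I_\theta(x,1-x)$. Hence every $\beta_\theta(x,x)$ is $\rho$-integrable. Define
$$\kappa=c_\theta\,\rho(d\theta),\qquad\Gamma(x,y)=\langle D_\theta x,D_\theta y\rangle\,\rho(d\theta),\qquad\nu=\rho(d\theta)\,\nu_\theta(d\eta).$$
The first two are finite, and $\iint|\theta-\eta|^2d\nu<\infty$.

By uniqueness in Theorem B, these objects do not change when $\rho$ is replaced by a dominating measure or $A_0$ is enlarged. Every finite subset of $A$ lies in some $A_0$. So $\Gamma$ is defined on all of $A\times A$, and for every model $q$,
$$\mu_q(d\theta)=H(q(\theta))\,\kappa(d\theta)+\sum_i\frac{\Gamma(q_i,q_i)(d\theta)}{2q_i(\theta)}+\int_\eta\mathrm{KL}(q(\theta)\|q(\eta))\,\nu(d\theta,d\eta).\tag{22}$$

The form $\Gamma$ is symmetric and biadditive, with
$$\Gamma(x,x)\ge0,\qquad\Gamma(xy,z)=x\Gamma(y,z)+y\Gamma(x,z).$$
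By tameness and (22), Lemma 4 applies to $N(t)=\Gamma(t,t)(M)^{1/2}$. So $\Gamma$ kills constants and is $\mathbb R$-bilinear.

**Step 3. $\Gamma$ is a tensor.** Take a chart whose coordinates $\xi_j$ extend smoothly to $M$. We claim that on this chart
$$\Gamma(x,y)=\sum_{j,k}\partial_jx\,\partial_ky\;\Gamma(\xi_j,\xi_k).\tag{23}$$
We use a gliding-hump argument in the style of Peetre [Pe].

First, $\Gamma$ is local. Suppose $x=0$ on an open set $U$, and let $\chi$ be supported in $U$. Then $\chi x=0$, so $\chi\Gamma(x,y)=0$ on $U$. Hence $\Gamma(x,y)=0$ on $U$.

Call $\theta$ *regular* if there are a neighbourhood $U$ and constants $k,C$ such that $\Gamma(x,x)(M)\le C\|x\|_{C^k}^2$ for all $x$ supported in $U$.

Only finitely many points are not regular. Otherwise there are disjoint open sets $U_n$, and functions $x_n$ supported in $U_n$, with $\|x_n\|_{C^n}\le2^{-n}$ and $\Gamma(x_n,x_n)(U_n)\ge n$. The sum $x=\sum_nx_n$ is smooth, and locality gives $\Gamma(x,x)(M)\ge n$ for every $n$. This is impossible.

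The Leibniz rule gives (23) for polynomials in the $\xi_j$. Near a regular point, approximate $x$ by such polynomials $\pi_n$ in $C^{k+1}$. Using a cutoff, $\Gamma(x-\pi_n,x-\pi_n)$ tends to $0$ on a smaller neighbourhood. Cauchy–Schwarz and polarization then give (23) there.

At each of the finitely many remaining points $\theta$, the map $x\mapsto\Gamma(x,y)(\{\theta\})$ is an $\mathbb R$-linear derivation at $\theta$. Hadamard's lemma gives (23) on $\{\theta\}$. This proves the claim.

By (23), the positive semidefinite matrices of measures $\Gamma(\xi_j,\xi_k)$ define a tensor-valued measure $G$. Taking total masses in (22) gives (3).

**Uniqueness.** For any triple in (3), the chain rule shows that the measures $\mu_q$ of Step 1 are given by (22), with $\Gamma(x,y)=\langle G,dx\otimes dy\rangle$. These measures depend only on $I$. Disintegrate two such triples over a common $\rho$, and apply the uniqueness in Theorem B over $A_0$ at almost every $\theta$. The differentials of the coordinate functions span every cotangent space, so the triples agree. ∎

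## 7. Proof of Corollary E

Formula (3) with $\kappa=0$ has the three properties, by the chain rule and the data-processing inequalities for $J$ and $\mathrm{KL}$.

Conversely, let $C$ have these properties. Then $C((1))=0$. By the first property, $C\ge0$ and $C$ vanishes on constant models.

We show that $C$ is linear on mixtures. Fix $s\in(0,1)$, and put
$$r=sp\oplus(1-s)q,\qquad b=sC(p)+(1-s)C(q).$$
For small $\delta>0$, the model $X=((\delta s)\cdot p)\otimes((\delta(1-s))\cdot q)$ has cost $\delta b$. It is a mixture of $p$, $q$, $p\otimes q$ and the trivial model. The first three weights are
$$\delta s(1-\delta(1-s)),\qquad\delta(1-s)(1-\delta s),\qquad\delta^2s(1-s).$$
A stochastic matrix can move any part of the weight of a component to the trivial component. So $X$ can be mapped to $(\delta(1-\delta))\cdot r$, which gives $b\ge(1-\delta)C(r)$.

Now put $\delta'=\delta/(1-\delta^2)$ and $Y=(\delta'\cdot r)\otimes(\delta^2\cdot(p\otimes q))$. In $Y$, the components $p$, $q$ and $p\otimes q$ have weights $\delta s$, $\delta(1-s)$ and $\delta^2(1-\delta')$. For small $\delta$ these are at least the weights in $X$. So $Y$ can be mapped to $X$, which gives
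$$\delta b\le\delta'C(r)+\delta^2C(p\otimes q).$$
Letting $\delta\to0$ in the two inequalities gives $C(r)=b$.

Therefore $F(p\to q)=C(p)-C(q)$ satisfies the hypotheses of Theorem D. Finally, $\kappa(M)\log2=C(u_2)=0$. ∎
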